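\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Heis}{\mathsf H^g}
\newcommand{\G}{\mathsf G}
\newcommand{\M}{\mathsf M}
\newcommand{\PP}{\mathsf P}
\newcommand{\Sp}{\mathrm{Sp}_{2g}}
\newcommand{\Mod}{\mathfrak M_g}
\newcommand{\Hgt}{\operatorname{Hgt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dc}{\widehat\delta}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\,\mathrm d}
\newcommand{\heading}[1]{\subsubsection*{\textbf{#1}}}

\title[A Weyl inequality on Heisenberg nilmanifolds]
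{A Weyl inequality for Abelian actions on Heisenberg nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the equidistribution theorem of Cosentino and
Flaminio for $d$-dimensional isotropic subgroups acting on a Heisenberg
nilmanifold of dimension $2g+1$. Weyl's differencing, carried out directly on
the nilmanifold, bounds the square of a smoothed Birkhoff integral by a count
of lattice points in a box. No representation theory, cohomological equation
or automorphic function is used. The proof needs only $g+1$ derivatives of the
observable, and it removes a factor $(\log T)^d$ from the almost sure
estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birkhoff integrals on Heisenberg nilmanifolds are close relatives of quadratic
exponential sums. Both show square-root cancellation when their frequencies
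are not too close to rationals. For sums in one variable this goes back to
Hardy and Littlewood \cite{HL}, and the sharp almost sure bound is due to
Fiedler, Jurkat and K\"orner \cite{FJK}. The corresponding theorem for
three-dimensional nilflows was proved by Flaminio and Forni \cite{FF}.
Cosentino and Flaminio \cite{CF} extended it to isotropic subgroups of all
Heisenberg groups. This article gives an elementary proof of their result.

\heading{Equidistribution of isotropic subgroups}
Let $\M=\Heis/\Gamma$ be the standard Heisenberg nilmanifold of dimension
$2g+1$; definitions are collected in Section~\ref{sec:setup}. We write
$W^s_0(\M)$ for the space of functions of Sobolev order $s$ whose average on
each orbit of the center is zero. For $1\le d\le g$ and $\alpha\in\Sp(\R)$ put
\[
 \PP_x=((x_1,\dots,x_d,0,\dots,0),0,0),\qquad
 \PP^{d,\alpha}_x=\alpha^{-1}(\PP_x),\qquad x\in\R^d .
\]
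The Birkhoff integral of $f$ over $U\subset\R^d$, starting at $m\in\M$, is
\[
 \langle\mathcal P^{d,\alpha}_Um,f\rangle=\int_Uf(\PP^{d,\alpha}_xm)\D x .
\]
In \cite{CF} this is written as the value of a current on the top degree form
with coefficient $f$. The Diophantine conditions below are those of \cite{CF}
and are recalled in Definition~\ref{def:dio}. They depend only on the class
$[\alpha]$ in $\Mod=\Sp(\R)/\Sp(\Z)$.

\begin{theorem}\label{thm:main}
Let $1\le d\le g$ and $s\ge g+1$, and set $Q(T)=[0,T]^d$. There is a set
$\Omega_{g,d}\subset\Mod$ of full measure for which the following holds. In
each of the four cases below there is a constant $C$ such that
\[
 \big|\langle\mathcal P^{d,\alpha}_{Q(T)}m,f\rangle\big|\le C\,E(T)\,\|f\|_s
\]
for all $T\ge2$, all $m\in\M$ and all $f\in W^s_0(\M)$:
\begin{enumerate}
\item[(i)] $[\alpha]\in\Omega_{g,d}$ and
 $E(T)=T^{d/2}(\log T)^{1/(2g+2)+\varepsilon}$, for any $\varepsilon>0$;
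\item[(ii)] $[\alpha]$ is $\dc(d)$-Diophantine of type $\sigma$ and
 $E(T)=T^{d(1-\sigma'/2)}$, for any $\sigma'<\sigma$;
\item[(iii)] $[\alpha]$ satisfies the $\dc(d)$-Roth condition and
 $E(T)=T^{d/2+\varepsilon}$, for any $\varepsilon>0$;
\item[(iv)] $[\alpha]$ is of bounded type and $E(T)=T^{d/2}$.
\end{enumerate}
The constant depends only on $g$, $s$, $\alpha$ and the choice of
$\varepsilon$ or $\sigma'$.
\end{theorem}

This contains the main theorem of \cite[Theorem 1.7]{CF}. That theorem assumes
$s>\frac14d(d+11)+g+\frac12$, and in case (i) it has the larger exponent
$d+1/(2g+2)+\varepsilon$ on the logarithm. As in \cite{CF}, bounds for theta
sums follow. We write $e(t)=e^{2\pi it}$ and $\Q[\nu]=\nu^\top\Q\nu$.

\begin{corollary}\label{cor:theta}
Let $\Q$ be a real symmetric $g\times g$ matrix and let
$\alpha=\left(\begin{smallmatrix}I&0\\\Q&I\end{smallmatrix}\right)$. In each
case of Theorem~\ref{thm:main}, with $d=g$, we have
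\[
 \sum_{\nu\in\Z^g\cap[0,R]^g}e(\Q[\nu]+\ell\cdot\nu)=O(E(R))
\]
uniformly in $\ell\in\R^g$ and in integers $R\ge2$.
\end{corollary}

The proof in \cite{CF} solves cohomological equations with tame estimates in
each Schr\"odinger representation. It then follows invariant currents along a
renormalization flow, argues by induction on $d$, and applies the logarithm
law of Kleinbock and Margulis \cite{KM}. Kim \cite{Kim} refined this method to
obtain limit theorems. Butterley and Simonelli \cite{BS} replaced
representation theory by transfer operators for flows of periodic type.

The closest earlier work is that of Marklof and Welsh \cite{MW}; see also
\cite{MW2,GMO}. They treat theta sums rather than general observables. For
these sums they obtain the exponent in (i) for Lebesgue almost every $\Q$, in
a sharper form that we do not reprove, and they note that their technique also
gives the Diophantine bounds. Their proof rests on the Segal--Shale--Weil
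representation, the automorphy of theta functions and their asymptotics in the
cusps.

\heading{The method}
Two nearby pieces of an orbit differ by an element $(a,\xi,t)$ of a lattice.
As they move in parallel, their relative position turns around the center with
velocity $\xi$. Since $f$ has zero average along the center, their correlation
over a box with sides $L_i$ is small unless each $|\xi_i|$ is at most about
$1/L_i$. Proposition~\ref{prop:weyl} makes this precise with one application
of the Cauchy--Schwarz inequality. The theorem follows by cutting the cube
into smooth dyadic pieces and counting lattice points. The only results we
quote are the local Sobolev inequality and the classical description of
Siegel's fundamental domain. The theorems of \cite{CF} on cohomology are
neither used nor reproved.

Several of the ideas are borrowed. Differencing is due to Weyl \cite{W}, and
its van der Corput form was used on nilmanifolds by Green and Tao \cite{GT}. A
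bound for a Gaussian theta sum by the square root of a sum over a lattice of
twice the dimension appears in \cite{BGHM}. The dyadic decomposition of the
cutoff is that of Cellarosi and Marklof \cite{CM} in one variable and of
\cite{MW} in several. The local Sobolev inequality is combined with a covering
count and with reduction theory in \cite[\S4]{CF}, and the integrability of
the height is known from \cite{CF,MW}. Our contribution is to apply
differencing to the kernel of the local Sobolev inequality. This handles all
observables, all central frequencies and all $d$ in one computation.

\heading{Article organization}
Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:count} contains
three lemmas on lattice points and the height. The Weyl inequality,
Theorem~\ref{thm:main} and Corollary~\ref{cor:theta} are proved in
Section~\ref{sec:equi}. We write $A\ll B$ for $A\le CB$, where $C$ depends only
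on $g$ and on any subscripts shown.

\section{Heisenberg manifolds and the Siegel half-space}\label{sec:setup}

\subsection{The Heisenberg group}\label{ssec:heis}
The group $\Heis$ is $\R^g\times\R^g\times\R$ with the product
\begin{equation}\label{eq:law}
 (x,\xi,t)(x',\xi',t')=
 \big(x+x',\ \xi+\xi',\ t+t'+\tfrac12(\xi\cdot x'-\xi'\cdot x)\big),
\end{equation}
and $\Gamma=\Z^g\times\Z^g\times\frac12\Z$. The manifold $\M=\Heis/\Gamma$
carries its invariant probability measure. A matrix $\alpha\in\Sp(\R)$ defines
the automorphism $(v,t)\mapsto(\alpha v,t)$, where $v=(x,\xi)$.

The central subgroup $\{0\}\times\{0\}\times\frac12\Z$ acts trivially on $\M$.
Let $\G$ be the quotient of $\Heis$ by this subgroup, with the bi-invariant
measure $\mathrm dh=2\D x\D\xi\D t$. The center of $\G$ is the circle
$\R/\frac12\Z$. Its orbits, in $\G$ or in $\M$, are called \emph{fibers}.

Given $\alpha$, we let $\G$ act on $\M$ by
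\[
 h\cdot m=\alpha^{-1}(h)\,m ,
\]
so that $\PP_x\cdot m=\PP_x^{d,\alpha}m$. The stabilizer $\Gamma_m<\G$ of a
point $m$ is conjugate to the image of $\alpha(\Gamma)$. Hence
\begin{equation}\label{eq:stab}
 (v,t)\mapsto v\quad\text{is a bijection from $\Gamma_m$ onto }\alpha\Z^{2g}.
\end{equation}
The map $h\mapsto h\cdot m$ identifies $\G/\Gamma_m$ with $\M$ and preserves
the measure.

Let $V_1,\dots,V_{2g+1}$ be the standard basis of right-invariant vector fields
on $\G$, and let $V_j^\alpha$ be the fields they induce on $\M$ through this
action. For a word $I$ in the indices, $V_I$ and $V_I^\alpha$ denote the
corresponding products. Put
\[
 \|f\|_{g+1,\alpha}=\sum_{|I|\le g+1}\|V_I^\alpha f\|_{L^2(\M)} .
\]
The $V_j^\alpha$ form a frame on a compact manifold, so this is a norm for
$W^{g+1}(\M)$. In particular $\|f\|_{g+1,\alpha}\ll_{\alpha,s}\|f\|_s$ for
$s\ge g+1$. The space $W_0^{g+1}(\M)$ embeds continuously in $C^0(\M)$, and its
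subspace $C_0^\infty(\M)$ of smooth functions is dense. It therefore suffices
to prove our estimates for $f\in C_0^\infty(\M)$.

\subsection{The height function}
The group $\Sp(\R)$ acts by $Z\mapsto(AZ+B)(CZ+D)^{-1}$ on the space
$\mathfrak H_g$ of complex symmetric matrices $Z=X+iY$ with $Y>0$. The
stabilizer of $i=iI$ consists of the orthogonal symplectic matrices. The
\emph{height} of $\beta\in\Sp(\R)$ is
\[
 \Hgt(\beta)=\max_{\gamma\in\Sp(\Z)}
 \det\operatorname{Im}\big(\gamma\beta^{-1}(i)\big).
\]
It depends only on $[\beta]\in\Mod$. If $\beta^{-1}(i)=X+iY$, then
\[
 \beta\begin{pmatrix}Y^{1/2}&XY^{-1/2}\\0&Y^{-1/2}\end{pmatrix}
\]
fixes $i$ and is therefore orthogonal. Consequently
\begin{equation}\label{eq:length}
 |\beta(a,b)|^2=Y^{-1}[a-Xb]+Y[b],\qquad a,b\in\R^g .
\end{equation}

We use the following classical facts of reduction theory
\cite[Ch.~I, \S\S2--3]{Kl}. The group $\Sp(\Z)$ has a fundamental domain
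$F_g\subset\mathfrak H_g$ such that every $X+iY\in F_g$, with $y_i:=y_{ii}$,
satisfies:
\begin{enumerate}
\item[(R1)] $\det Y$ is the maximum of $\det\operatorname{Im}$ on the orbit of
 $X+iY$;
\item[(R2)] $|x_{ij}|\le\frac12$, \ $\frac{\sqrt3}2\le y_1\le\dots\le y_g$, \
 and $|y_{ij}|\le\frac12y_i$ for $i<j$;
\item[(R3)] $c^{-1}\diag(y_1,\dots,y_g)\le Y\le c\,\diag(y_1,\dots,y_g)$ as
 quadratic forms, where $c=c(g)$.
\end{enumerate}
The invariant probability measure on $\Mod$ projects to a constant multiple of
$(\det Y)^{-g-1}\D X\D Y$ on $F_g$.

\heading{Diophantine conditions}
For a diagonal $g\times g$ matrix $\delta$ let $\dc=\diag(\delta,-\delta)$.
Write $\dc(d)$ for the case in which $\delta$ has its first $d$ diagonal
entries equal to $1$ and the others equal to $0$.

\begin{definition}\label{def:dio}
The class $[\alpha]$ is \emph{$\dc(d)$-Diophantine of type $\sigma>0$} if
\[
 \Hgt(e^{-t\dc(d)}\alpha)=O(e^{2dt(1-\sigma)})\qquad(t\to+\infty).
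\]
It satisfies the \emph{$\dc(d)$-Roth condition} if this holds for every
$\sigma<1$. It is of \emph{bounded type} if $\Hgt(e^{-\dc}\alpha)$ is bounded
as $\delta$ ranges over the non-negative diagonal matrices.
\end{definition}

\begin{remark}
In \cite[\S4.4]{CF} the quantity $e^{2dt}$ appears as $\Hgt(e^{-t\dc(d)})$.
The two are equal for $t\ge0$. Indeed, by \eqref{eq:length}, $Y^{-1}$ is the
Gram matrix of the first $g$ columns of $\beta$. For
$\beta=e^{-t\dc(d)}\gamma$ with $\gamma\in\Sp(\Z)$, every non-zero $g\times g$
minor of these columns has modulus at least $e^{-dt}$. The Cauchy--Binet
formula gives $\det Y\le e^{2dt}$, with equality for $\gamma=I$.
\end{remark}

\section{Lattice points and the height function}\label{sec:count}

For $\beta\in\Sp(\R)$ let $N(\beta)$ be the largest number of points of
$\beta\Z^{2g}$ in a \emph{unit cube}, that is, in a translate of $[0,1]^{2g}$.

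\begin{lemma}\label{lem:count}
We have $N(\beta)\ll\Hgt(\beta)^{1/2}$.
\end{lemma}

\begin{proof}
Both sides depend only on $[\beta]$, so we may assume that
$\beta^{-1}(i)=X+iY$ lies in $F_g$. Two points of a unit cube differ by a
vector of squared length at most $2g$. So $N(\beta)$ is at most the number of
$(a,b)\in\Z^{2g}$ for which \eqref{eq:length} is at most $2g$. By (R3), such a
pair satisfies
\[
 |b_i|\ll y_i^{-1/2},\qquad|(a-Xb)_i|\ll y_i^{1/2}.
\]
As $y_i\ge\sqrt3/2$, there are $\ll1$ choices of $b$, and for each of them
$\ll(y_1\cdots y_g)^{1/2}$ choices of $a$. Finally
$y_1\cdots y_g\ll\det Y=\Hgt(\beta)$ by (R3) and (R1).
\end{proof}

\begin{lemma}\label{lem:Lp}
The function $\Hgt^{1/4}$ belongs to $L^p(\Mod)$ for $1\le p<2g+2$.
\end{lemma}

\begin{proof}
Fix $y_1,\dots,y_g$. By (R2), the other coordinates of a point of $F_g$ range
over a set of volume at most
\[
 \prod_{i<j}y_i\le\prod_{i<j}(y_iy_j)^{1/2}=(y_1\cdots y_g)^{(g-1)/2}.
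\]
By (R3), $\det Y$ is comparable to $y_1\cdots y_g$. Hence
\[
 \int_{F_g}(\det Y)^{p/4-g-1}\D X\D Y
 \ll\Big(\int_{\sqrt3/2}^\infty y^{p/4-(g+3)/2}\D y\Big)^g<\infty.\qedhere
\]
\end{proof}

For a vector $k=(k_1,\dots,k_d)$ of non-negative integers put
$|k|=k_1+\dots+k_d$, and set $k_i=0$ for $d<i\le g$. Let $r_k\in\Sp(\R)$ be the
diagonal matrix that divides $x_i$ by $2^{k_i}$ and multiplies $\xi_i$ by
$2^{k_i}$. For $\mathbf n=(n,\dots,n)$ we have
$r_{\mathbf n}=e^{-(n\log2)\dc(d)}$.

\begin{lemma}\label{lem:cover}
If $k\in\{0,\dots,n\}^d$, then
$2^{|k|}N(r_k\alpha)\le2^{dn}N(r_{\mathbf n}\alpha)$.
\end{lemma}

\begin{proof}
The matrix $r_{\mathbf n}r_k^{-1}$ maps a unit cube onto a box whose sides in
the directions $\xi_1,\dots,\xi_d$ are $2^{n-k_1},\dots,2^{n-k_d}$ and whose
other sides are at most $1$. This box is covered by $2^{dn-|k|}$ unit cubes.
\end{proof}

\section{Equidistribution}\label{sec:equi}

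\subsection{A Weyl inequality}
We begin with the dual form of the Sobolev inequality. Let $B\subset\G$ be the
set of $(v,t)$ with $|v|_\infty\le\frac12$. It is a union of fibers.

\begin{lemma}\label{lem:kernel}
There are functions $\kappa_I\in L^2(\G)$, $|I|\le g+1$, depending only on
$g$, which vanish outside $B$, have zero average on the fibers, and satisfy
\[
 f(m)=\sum_{|I|\le g+1}\int_\G\kappa_I(h)\,(V_I^\alpha f)(h\cdot m)\D h
\]
for all $\alpha$, all $m\in\M$ and all $f\in C_0^\infty(\M)$.
\end{lemma}

\begin{proof}
Since $g+1>\frac12\dim\G$, the Sobolev inequality near the identity gives
$|F(1)|^2\ll\sum_I\|V_IF\|^2_{L^2(B)}$ for smooth $F$ on $\G$. Thus
$(V_IF)_I\mapsto F(1)$ is a bounded linear form on a subspace of
$\bigoplus_IL^2(B)$. By the Riesz representation theorem there are
$\kappa_I\in L^2(B)$ with $F(1)=\sum_I\int_B\kappa_I\,V_IF$. Apply this to
$F(h)=f(h\cdot m)$, for which $V_IF(h)=(V_I^\alpha f)(h\cdot m)$. These
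functions have zero average on the fibers, so we may subtract from each
$\kappa_I$ its own fiber average.
\end{proof}

\begin{definition}
For $L\ge1$, an \emph{$L$-weight} is a measurable function $w\colon\R\to[-1,1]$
that vanishes outside an interval of length $2L$. If $L>1$ we also require
that $w$ be of class $C^2$, with $|w'|\le L^{-1}$ and $|w''|\le L^{-2}$.
\end{definition}

\begin{proposition}\label{prop:weyl}
Let $w(x)=w_1(x_1)\cdots w_d(x_d)$, where $w_i$ is a $2^{k_i}$-weight. Then,
for all $\alpha$, $m$ and $f\in C_0^\infty(\M)$,
\[
 \Big|\int_{\R^d}w(x)f(\PP_x\cdot m)\D x\Big|
 \ll2^{|k|/2}\,N(r_k\alpha)^{1/2}\,\|f\|_{g+1,\alpha}.
\]
\end{proposition}

\begin{proof}
Put $L_i=2^{k_i}$ for $1\le i\le g$. By Lemma~\ref{lem:kernel} it is enough to
show that $|J|^2\ll2^{|k|}N(r_k\alpha)\|\varphi\|_{L^2}^2$, where
$\kappa=\kappa_I$, $\varphi=V_I^\alpha f$ and
\[
 J=\int_\G\Phi(h)\,\varphi(h\cdot m)\D h,\qquad
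 \Phi(h)=\int_{\R^d}w(x)\,\kappa(h\PP_{-x})\D x .
\]

\emph{Differencing.} The function $\Phi$ is in $L^2(\G)$ and has compact
support. We fold the integral $J$ onto $\G/\Gamma_m=\M$, apply the
Cauchy--Schwarz inequality and unfold:
\begin{equation}\label{eq:CS}
 |J|^2\le\|\varphi\|^2_{L^2}\int_{\G/\Gamma_m}
 \Big|\sum_{\lambda\in\Gamma_m}\Phi(h\lambda)\Big|^2\D h
 =\|\varphi\|_{L^2}^2\sum_{\lambda\in\Gamma_m}c(\lambda),
\end{equation}
where $c(\lambda)=\int_\G\Phi(h\lambda)\overline{\Phi(h)}\D h$. Let
\[
 K(q)=\int_\G\kappa(hq)\overline{\kappa(h)}\D h,\qquad q\in\G .
\]
The function $K$ is continuous, satisfies $|K|\le\|\kappa\|_{L^2}^2\ll1$, has
zero average on the fibers, and vanishes at $(v,t)$ unless $|v|_\infty\le1$.
Inserting the definition of $\Phi$ in $c(\lambda)$ we obtain
\begin{equation}\label{eq:corr}
 c(\lambda)=\int_{\R^d}\int_{\R^d}
 w(y)\,w(y+u)\,K(\PP_y\lambda\PP_{-y-u})\D y\D u .
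\end{equation}
Write $\lambda=(a,\xi,t)$ and regard $\R^d$ as a subspace of $\R^g$. The group
law \eqref{eq:law} gives
\[
 \PP_y\lambda\PP_{-y-u}=\big(a-u,\ \xi,\ t-\tfrac12\xi\cdot u-\xi\cdot y\big).
\]
The integrand in \eqref{eq:corr} therefore vanishes unless
$|a-u|_\infty\le1$, $|\xi|_\infty\le1$ and $|u_i|\le2L_i$ for $i\le d$. So $u$
ranges over a set of measure at most $2^d$, and $c(\lambda)=0$ unless
\begin{equation}\label{eq:supp}
 |a_i|\le3L_i,\qquad|\xi_i|\le1\qquad(1\le i\le g).
\end{equation}

\emph{Cancellation.} Fix $\lambda$ satisfying \eqref{eq:supp}, and fix $u$. The
inner integral in \eqref{eq:corr} has the form
\begin{equation}\label{eq:inner}
 \int_{\R^d}\chi(\xi\cdot y)\prod_{i=1}^dW_i(y_i)\D y,\qquad
 W_i(y_i)=w_i(y_i)\,w_i(y_i+u_i),
\end{equation}
where $\chi$ is continuous, has period $\frac12$ and mean zero, and
$|\chi|\ll1$. Its successive primitives of mean zero are again periodic, and
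they are bounded by $\sup|\chi|$.

Let $S$ be the set of indices with $L_i|\xi_i|>1$. If $i\in S$, then $L_i>1$ by
\eqref{eq:supp}; hence $i\le d$, and $W_i$ is $C^2$ with
$|W_i''|\le4L_i^{-2}$. We integrate by parts twice in each variable $y_i$ with
$i\in S$. Since $W_i$ is supported in an interval of length $2L_i$, the modulus
of \eqref{eq:inner} is $\ll2^{|k|}\prod_{i\in S}(L_i\xi_i)^{-2}$. Integrating
in $u$ gives the same bound for $|c(\lambda)|$.

\emph{Counting.} Let $v=r_k(a,\xi)\in\R^{2g}$. Its coordinates are the numbers
$a_i/L_i$ and $L_i\xi_i$. Apart from the $L_i\xi_i$ with $i\in S$, they have
modulus at most $3$. Therefore, for every $\lambda\in\Gamma_m$,
\[
 |c(\lambda)|\ll2^{|k|}\prod_{j=1}^{2g}(1+|v_j|)^{-2}.
\]
By \eqref{eq:stab}, $v$ runs once through $r_k\alpha\Z^{2g}$ as $\lambda$ runs
through $\Gamma_m$. Each cube $z+[0,1]^{2g}$, $z\in\Z^{2g}$, contains at most
$N(r_k\alpha)$ of these points, and $\sum_z\prod_j(1+|z_j|)^{-2}$ converges.
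Hence $\sum_\lambda|c(\lambda)|\ll2^{|k|}N(r_k\alpha)$, and \eqref{eq:CS}
completes the proof.
\end{proof}

\subsection{Birkhoff integrals over boxes}

\begin{theorem}\label{thm:box}
Let $n\ge0$ be an integer and let $U\subset\R^d$ be a product of intervals of
length at most $2^n$. For all $\alpha$, $m$ and $f\in W_0^{g+1}(\M)$,
\begin{equation}\label{eq:box}
 \big|\langle\mathcal P^{d,\alpha}_Um,f\rangle\big|\ll
 \|f\|_{g+1,\alpha}\sum_{k\in\{0,\dots,n\}^d}2^{|k|/2}N(r_k\alpha)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a smooth function $\eta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and
to $1$ on $[1,\infty)$. Put $\eta_{-1}=\mathbf 1_{[0,\infty)}$, and for $j\ge0$
put $\eta_j(x)=\eta(2^{-j}x)$ and $\psi_j=\eta_{j-1}-\eta_j$. Then
$\eta_{-1}=\eta_n+\psi_0+\dots+\psi_n$. For $0\le b-a\le2^n$ it follows that
\[
 \mathbf 1_{[a,b)}(x)=\big(\eta_n(x-a)-\eta_n(x-b)\big)
 +\sum_{j=0}^n\psi_j(x-a)-\sum_{j=0}^n\psi_j(x-b).
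\]
The first term vanishes outside $[a,b+2^n]$, and $\psi_j$ vanishes outside
$[0,2^j]$. After division by a constant depending only on $\eta$, the first
term is a $2^n$-weight and $\psi_j$ is a $2^j$-weight.

Decompose each side of $U$ in this way and expand the product. For each
$k\in\{0,\dots,n\}^d$ we get at most $3^d$ bounded multiples of functions to
which Proposition~\ref{prop:weyl} applies. Summing the bounds gives
\eqref{eq:box}.
\end{proof}

\heading{Proof of Theorem~\ref{thm:main}}
Choose $n\ge1$ with $T\le2^n<2T$, and let $\Sigma_n(\alpha)$ be the sum in
\eqref{eq:box}. We have to show that $\Sigma_n(\alpha)=O(E(T))$. By
Lemma~\ref{lem:count},
\[
 \Sigma_n(\alpha)\ll2^{dn/2}A_n([\alpha]),\qquad
 A_n([\alpha]):=\sum_{k\in\{0,\dots,n\}^d}2^{(|k|-dn)/2}\Hgt(r_k\alpha)^{1/4}.
\]
The coefficients $2^{(|k|-dn)/2}$ have sum at most $(1-2^{-1/2})^{-d}$.

In case (iv) the heights are bounded. So $A_n([\alpha])=O(1)$, as required.

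For (i), let $\theta=1/(2g+2)+\varepsilon$ and choose $p\in[1,2g+2)$ with
$p\theta>1$. Each $r_k$ preserves the measure on $\Mod$, so the triangle
inequality and Lemma~\ref{lem:Lp} give $\|A_n\|_{L^p}\ll_p1$. The series
$\sum_n(n^{-\theta}A_n)^p$ is then integrable, hence finite almost everywhere.
Thus $A_n([\alpha])=O(n^\theta)$ on a set of full measure. We take for
$\Omega_{g,d}$ the intersection of these sets for
$\varepsilon=1,\frac12,\frac13,\dots$

In case (ii), Lemmas~\ref{lem:cover} and~\ref{lem:count} give
\[
 \Sigma_n(\alpha)\ll(n+1)^d\,2^{dn/2}\Hgt(r_{\mathbf n}\alpha)^{1/4}.
\]
By hypothesis $\Hgt(r_{\mathbf n}\alpha)=O(2^{2dn(1-\sigma)})$. Hence
$\Sigma_n(\alpha)=O((\log T)^dT^{d(1-\sigma/2)})$, which is
$O(T^{d(1-\sigma'/2)})$ for every $\sigma'<\sigma$. Case (iii) follows from
(ii) by taking $\sigma'<\sigma<1$ close to $1$. \qed

\subsection{Theta sums}
It remains to write a theta sum as a Birkhoff integral. The construction is
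the one used in \cite[\S5.3]{CF}.

\heading{Proof of Corollary~\ref{cor:theta}}
Let $\psi$ be a smooth function with compact support in $(0,1)^g$ and with
integral $1$. Put $F_0(x,\xi,t)=\psi(x)\,e(2t+\xi\cdot x)$, and let $F$ be the
sum of the right translates of $F_0$ by the subgroup
$\{(\nu,\Q\nu,0):\nu\in\Z^g\}$. By \eqref{eq:law},
\[
 F(x,\xi,t)=e(2t+\xi\cdot x)\sum_{\nu\in\Z^g}\psi(x+\nu)\,
 e(\Q[\nu]+2\xi\cdot\nu).
\]
This formula shows that $F$ is also right invariant under
$\{0\}\times\Z^g\times\frac12\Z$, and hence under $\alpha(\Gamma)$. So
$f(h\Gamma)=F(\alpha(h))$ defines a function $f\in C_0^\infty(\M)$, which does
not depend on $\ell$ or $R$. For $m=\alpha^{-1}(0,-\ell/2,0)\Gamma$ we find,
after changing $\nu$ to $-\nu$,
\[
 f(\PP_y^{g,\alpha}m)=\sum_{\nu\in\Z^g}\psi(y-\nu)\,e(\Q[\nu]+\ell\cdot\nu).
\]
The integral of this expression over $y\in Q(R+1)$ is the sum in the
corollary, and Theorem~\ref{thm:main} applies. \qed

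\end{document}
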